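\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\ch}{ch}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dtr}{\mathrm{d}_{\mathrm{tr}}}

\begin{document}

\title[Ergodicity for Casimir QMS]{A short proof of trace distance ergodicity\\
for Casimir quantum Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Casimir element of a semisimple Lie algebra generates a quantum Markov
semigroup on the endomorphisms of each irreducible module. Bertini, De Sole and
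Posta proved that this semigroup converges in trace distance at the rate of its
spectral gap, with a prefactor independent of the module, and they computed the
least possible gap for each simple Lie algebra. We give a short proof of the
whole statement. The convergence follows from the orthogonality of characters.
The least gap is shown, by one argument valid for all types, to be the smallest
squared length of a root divided by the mean squared length of the roots.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:1}

Given a finite dimensional Hilbert space $V$, a \emph{quantum Markov semigroup}
(QMS) on $\End(V)$ is a family $P_t=e^{tL}$, $t\ge0$, of unital completely
positive maps. Suppose that $L$ is symmetric for the Hilbert-Schmidt inner
product and annihilates only the scalars. Every state then relaxes to the
normalized trace $\sigma$, at a rate no smaller than the spectral gap of $-L$.
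In trace distance, however, the estimate provided by the gap alone carries the
prefactor $\sqrt{\dim V}$.

Bertini, De Sole and Posta \cite{BDP} removed this dependence on the dimension
when $V$ is an irreducible module over a semisimple Lie algebra $\mf g$ and $-L$
is the Casimir operator of $\End(V)$. This is their main result,
\cite[Thm.4.1]{BDP}, and it is the subject of the present paper. Their proof has
four steps. The trace distance is first estimated, through the quantum
$\chi^2$-divergence, by a sum over an eigenbasis of $L$. The operator norm of each
eigenvector is next compared with its Hilbert-Schmidt norm. The number of
eigenvectors is then controlled by the Parthasarathy-Ranga Rao-Varadarajan
formula for tensor product multiplicities \cite{PRV}. Lastly, the least possible
gap $g_0$ is computed separately for each of the nine types of simple Lie
algebras.

Another approach is the transference method of \cite{GJL,Ba}, see also
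\cite{GJLL} for its entropic consequences. There $P_t$ is written as an average
of unitary conjugations against the heat kernel of a compact group, so that
classical estimates, such as those in \cite{SC}, pass to the QMS. The resulting
rate is that of the group and does not depend on $V$. It is therefore at most
$g_0$, whereas the gap of a given module can be strictly larger. This happens for
the defining representation of $\mf{so}_{2r+1}$, $r\ge2$, see \cite[App.A]{BDP}.

In Section~\ref{s:2} we use the idea of transference, but we replace the heat
kernel by a finite sum of characters, namely those that occur in $\End(V)$. This
sum decays at the rate of the gap of $V$, and each character enters it once,
whatever its multiplicity. A single application of the Cauchy-Schwarz inequality
then takes the place of the first three steps of \cite{BDP}, and no heat kernel
estimate is required. The tools are classical. The passage from $L_1$ to $L_2$ is
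the one in the upper bound lemma of Diaconis and Shahshahani \cite{DS}, and
averaging an action on a $C^*$-algebra against an $L_1$ function is a standard
device, see e.g.\ \cite[\S2]{Rie}.

In Section~\ref{s:3} we replace the nine computations of $g_0$ by one convexity
argument on the root lattice. The minimum is attained at the short roots. This
agrees with the known fact that the short dominant root is the least nonzero
dominant element of that lattice, see \cite{St}. The Casimir eigenvalue of this
root also appears in the spectral geometry of symmetric spaces \cite{Mil}, and
the two sums over the roots that we use go back to \cite{Bou,Br}. We prove what
we need of these facts, so that only textbook Lie theory is assumed.

The outcome is that, for every state $\rho$ and every $t\ge0$,
\begin{equation*}
  \dtr(\rho P_t,\sigma)\le A\,e^{-\gap(-L)\,t},
  \qquad g_0\le\gap(-L)\le1,
\end{equation*}
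where $A$ and $g_0>0$ depend only on $\mf g$. If $\mf g$ is simple, with set of
roots $\Phi$, the optimal constant is
\begin{equation}
  \label{ratio}
  g_0=\frac{\min_{\alpha\in\Phi}|\alpha|^2}
  {|\Phi|^{-1}\sum_{\alpha\in\Phi}|\alpha|^2}\,.
\end{equation}

\section{Convergence to equilibrium uniformly in the representation}
\label{s:2}

In this section we state the theorem of \cite{BDP} and prove all of it except for
the numerical values of $g_0$, which are obtained in Section~\ref{s:3}.

\subsection*{Setting and statement}

Let $\mf g\neq0$ be a finite dimensional complex semisimple Lie algebra and let
$\mf k$ be a compact real form. The Killing form is positive definite on
$i\mf k$, and we choose a basis $\{\ell_j\}$ of $i\mf k$ orthonormal for it. Let
$\pi$ be an irreducible representation of $\mf g$ on a finite dimensional Hilbert
space $V$, with $\mf k$ acting by skew-adjoint operators. We assume $\dim V>1$,
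since otherwise there is only one state and no gap to speak of.

On $\mc A=\End(V)$, with operator norm $\|\cdot\|$ and identity $\ind$, set
\begin{equation*}
  La:=-\sum_j\big[\pi(\ell_j),[\pi(\ell_j),a]\big],\qquad
  P_t:=e^{tL},\qquad \sigma(a):=\frac{\tr(a)}{\dim V}.
\end{equation*}
Thus $\mc A$ is a $\mf g$-module under commutators, and $-L$ is the action on it
of the Casimir element $C=\sum_j\ell_j^2$. We write $\gap(-L)$ for the least
nonzero eigenvalue of $-L$. A \emph{state} is a positive linear functional $\rho$
on $\mc A$ with $\rho(\ind)=1$. It evolves according to
$(\rho P_t)(a)=\rho(P_ta)$, and its \emph{trace distance} from $\sigma$ is
\begin{equation*}
  \dtr(\rho,\sigma):=\frac12\sup_{\|a\|\le1}\big|\rho(a)-\sigma(a)\big|\le1.
\end{equation*}

\begin{theorem}[{\cite[Thm.4.1]{BDP}}]
  \label{t:main}
  There are constants $g_0\in(0,1]$ and $A\in(0,\infty)$, depending only on
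  $\mf g$, with the following property. For every $V$ as above we have
  $g_0\le\gap(-L)\le1$ and, for every state $\rho$ and every $t\ge0$,
  \begin{equation}
    \label{decay}
    \dtr(\rho P_t,\sigma)\le A\,e^{-\gap(-L)\,t}.
  \end{equation}
  For simple $\mf g$ the constant $g_0$ is given by \eqref{ratio}, and it takes
  the values
  \begin{equation*}
    \renewcommand{\arraystretch}{1.4}
    \begin{array}{c|ccccccccc}
      \mf g & \mf{sl}_{r+1} & \mf{so}_{2r+1} & \mf{sp}_{2r} & \mf{so}_{2r}
      & E_6 & E_7 & E_8 & F_4 & G_2\\ \hline
      g_0 & 1 & \frac r{2r-1} & \frac r{r+1} & 1 & 1 & 1 & 1 & \frac23 & \frac12
    \end{array}
  \end{equation*}
\end{theorem}

In the table $\mf{sp}_2\simeq\mf{sl}_2$ belongs to the first column, while
$\mf{so}_2$ and $\mf{so}_4$ are excluded because they are not simple.
Proposition~\ref{t:sharp} below shows that each of these values is the gap of
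some module.

\subsection*{Background from Lie theory}

Let $\Phi$ be the root system of $\mf g$, with positive roots $\Phi_+$ and Weyl
group $W$. It spans a real vector space $E$ of dimension $r$, which we equip with
the inner product $(\cdot\,|\,\cdot)$ dual to the Killing form and with the
associated norm $|\cdot|$. Let $Q$ be the lattice generated by $\Phi$, let
$\Lambda^+$ be the set of dominant integral weights, and put
$\delta=\frac12\sum_{\alpha\in\Phi_+}\alpha$. For $\mu\in\Lambda^+$ let $V_\mu$ be
the irreducible module of highest weight $\mu$, and set
\begin{equation*}
  d_\mu:=\dim V_\mu,\qquad c_\mu:=(\mu|\mu+2\delta)\ge|\mu|^2.
\end{equation*}
We use the following standard facts, see \cite{Hum} for (i), (ii) and \cite{BtD}
for (iii).
\begin{itemize}
\item[(i)] The weights of $V_\mu$ lie in $\mu+Q$. By Weyl's dimension formula,
  $d_\mu$ is a polynomial function of $\mu$.
\item[(ii)] The element $C$ acts on $V_\mu$ as the scalar $c_\mu$, and on the
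  adjoint module $\mf g$ as the identity.
\item[(iii)] The simply connected Lie group $K$ with Lie algebra $\mf k$ is
  compact, and every finite dimensional $\mf g$-module integrates to a
  representation $k\mapsto R_k$ of $K$. The characters $\chi_\mu$ of the $V_\mu$
  are orthonormal for the Haar probability $dk$, and
  $d_\mu\int_K\overline{\chi_\mu(k)}\,R_k\,dk$ is the projection onto the isotypic
  component of type $V_\mu$, along the other isotypic components.
\end{itemize}

\subsection*{Bounding trace distance by characters}

Denote by $S$ the finite set of nonzero $\mu\in\Lambda^+$ such that $V_\mu$ occurs
in $\mc A$. By (ii), the nonzero eigenvalues of $-L$ are the numbers $c_\mu$,
$\mu\in S$.

\begin{lemma}
  \label{t:char}
  For every state $\rho$ and every $t\ge0$,
  \begin{equation}
    \label{ub}
    4\,\dtr(\rho P_t,\sigma)^2\le\sum_{\mu\in S}d_\mu^2\,e^{-2c_\mu t}.
  \end{equation}
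\end{lemma}

\begin{proof}
  Let $k\mapsto U_k$ be the unitary representation of $K$ that integrates $\pi$,
  so that $K$ acts on $\mc A$ by $a\mapsto U_kaU_k^*$. The invariant component
  $\int_KU_kaU_k^*\,dk$ of $a$ is a scalar by Schur's lemma. It has the same trace
  as $a$, hence it equals $\sigma(a)\ind$. As $P_t$ multiplies the component of
  type $V_\mu$ by $e^{-c_\mu t}$, (iii) gives
  \begin{equation}
    \label{kernel}
    P_ta-\sigma(a)\ind=\int_Kq_t(k)\,U_kaU_k^*\,dk,
    \qquad q_t:=\sum_{\mu\in S}d_\mu\,e^{-c_\mu t}\,\overline{\chi_\mu}.
  \end{equation}
  Apply $\rho$ to both sides. If $\|a\|\le1$ then $|\rho(U_kaU_k^*)|\le1$, so the
  Cauchy-Schwarz inequality and the orthonormality of the characters yield
  \begin{equation*}
    \big|\rho(P_ta)-\sigma(a)\big|^2\le\int_K|q_t(k)|^2\,dk
    =\sum_{\mu\in S}d_\mu^2\,e^{-2c_\mu t}.\qedhere
  \end{equation*}
\end{proof}

The corresponding estimate in \cite{BDP} has in each term an additional factor,
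the multiplicity of $V_\mu$ in $\mc A$. We also note, although it is not needed
below, that the control of the $\chi^2$-divergence obtained there is not lost.
Indeed,
\begin{equation*}
  \int_K|\rho(U_kaU_k^*)|^2\,dk\le\int_K\rho(U_ka^*aU_k^*)\,dk=\sigma(a^*a),
\end{equation*}
so the last display of the proof holds whenever $\sigma(a^*a)\le1$. The supremum
of its left-hand side over such $a$ is, by definition, the quantum
$\chi^2$-divergence of $\rho P_t$ with respect to $\sigma$.

\subsection*{Convergence at the rate of the spectral gap}

The constants of the theorem are
\begin{equation}
  \label{const}
  g_0:=\min_{0\neq\mu\in\Lambda^+\cap Q}c_\mu,\qquad
  A:=e\sqrt Z,\quad\text{where}\quad
  Z:=\sum_{\mu\in\Lambda^+\cap Q}d_\mu^2\,e^{-2c_\mu}.
\end{equation}
Since $c_\mu\ge|\mu|^2$ and $Q$ is a lattice, the minimum exists and is positive.
Since moreover $d_\mu$ grows polynomially, $Z$ is finite. The term $\mu=0$ shows
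that $Z\ge1$.

\begin{proof}[Proof of Theorem \ref{t:main}]
  Write $\gamma:=\gap(-L)=\min_{\mu\in S}c_\mu$. The weights of
  $\mc A\simeq V\otimes V^*$ are differences of weights of $V$, so they lie in $Q$
  by (i). Therefore $S\subset Q$ and $\gamma\ge g_0$. The map
  $\pi\colon\mf g\to\mc A$ is a nonzero morphism of $\mf g$-modules, so $1$ is an
  eigenvalue of $-L$ by (ii). Therefore $\gamma\le1$.

  If $t\le1$ then $\dtr(\rho P_t,\sigma)\le1\le e^{1-\gamma t}\le Ae^{-\gamma t}$.
  If $t\ge1$ then $c_\mu t\ge c_\mu+\gamma(t-1)$ for each $\mu\in S$, and
  Lemma~\ref{t:char} gives
  \begin{equation*}
    4\,\dtr(\rho P_t,\sigma)^2\le Z\,e^{-2\gamma(t-1)}\le A^2e^{-2\gamma t}.
  \end{equation*}
  This proves \eqref{decay}. Formula \eqref{ratio} and the table are established
  in the next section.
\end{proof}

\section{Least spectral gap for simple Lie algebras}
\label{s:3}

In this section $\mf g$ is simple. We compute the constant $g_0$ in \eqref{const}
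and then exhibit a module whose gap equals $g_0$.

\subsection*{Minimizing the Casimir eigenvalue on the root lattice}

Set
\begin{equation*}
  m:=\min_{\alpha\in\Phi}|\alpha|^2,\qquad h:=\frac{|\Phi|}r,\qquad
  n_\alpha(x):=\frac{2(x|\alpha)}{|\alpha|^2},
\end{equation*}
and call a root \emph{short} if its squared length is $m$. Recall that
$n_\alpha(x)\in\bb Z$ for $x\in Q$, and that $W$ is generated by the reflections
$s_\alpha x=x-n_\alpha(x)\alpha$. Since $\mf g$ is simple, $W$ acts irreducibly on
$E$ and $|\alpha|^2/m\in\{1,2,3\}$ for every root $\alpha$, see
\cite[\S10.4]{Hum}.

We need three elementary consequences. From
$|x+\alpha|^2=|x|^2+(n_\alpha(x)+1)|\alpha|^2$ we get, by adding one root at a
time, that $|x|^2\in m\bb Z$ for all $x\in Q$. In particular,
\begin{equation}
  \label{short}
  |x|^2\ge m,\qquad x\in Q\setminus\{0\}.
\end{equation}
Next, the quadratic form $\sum_{\alpha\in\Phi}(x|\alpha)^2/|\alpha|^2$ is
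$W$-invariant, hence a multiple of $|x|^2$ by irreducibility. Its trace is
$|\Phi|$, so it equals $h|x|^2$. Equivalently,
\begin{equation}
  \label{frame}
  \frac12\sum_{\alpha\in\Phi_+}n_\alpha(x)^2\,|\alpha|^2=h\,|x|^2,\qquad x\in E.
\end{equation}
Finally, the definition of the Killing form reads
$\sum_{\alpha\in\Phi}(x|\alpha)^2=|x|^2$, and taking traces gives
$\sum_{\alpha\in\Phi}|\alpha|^2=r$. The right-hand side of \eqref{ratio} is thus
$hm$.

\begin{lemma}
  \label{t:min}
  We have $g_0=hm$. Moreover, $c_\beta=g_0$ if $\beta$ is a dominant short root.
\end{lemma}

\begin{proof}
  The function
  \begin{equation*}
    F(x):=|x|^2+\frac12\sum_{\alpha\in\Phi}|(x|\alpha)|
    =|x|^2+\frac12\sum_{\alpha\in\Phi_+}|n_\alpha(x)|\,|\alpha|^2
  \end{equation*}
  is strictly convex and $W$-invariant on $E$, and $F(\mu)=c_\mu$ for
  $\mu\in\Lambda^+$. Each $W$-orbit in $Q$ meets $\Lambda^+$, so $g_0$ is the
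  minimum of $F$ on $Q\setminus\{0\}$. Subtracting \eqref{frame} we find
  \begin{equation}
    \label{F}
    F(x)=(h+1)|x|^2-\frac12\sum_{\alpha\in\Phi_+}
    \big(n_\alpha(x)^2-|n_\alpha(x)|\big)\,|\alpha|^2.
  \end{equation}
  Call $x\in Q$ \emph{small} if $|n_\alpha(x)|\le1$ for all roots $\alpha\neq\pm x$.
  For small $x$ only $\alpha=\pm x$, for which $|n_\alpha(x)|=2$, can contribute to
  the sum in \eqref{F}. Hence $F(x)=h|x|^2$ if $x$ is a small root, and
  $F(x)=(h+1)|x|^2$ if $x$ is small and not a root.

  A short root $\beta$ is small: a root $\alpha\neq\pm\beta$ is not proportional to
  $\beta$, so that $|n_\alpha(\beta)|<2|\beta|/|\alpha|\le2$. Thus
  $g_0\le F(\beta)=hm$.

  A minimizer $x$ of $F$ on $Q\setminus\{0\}$ is small as well. If not, there is a
  root $\alpha\neq\pm x$ with $n:=n_\alpha(x)\ge2$. Then
  \begin{equation*}
    x-\alpha=\Big(1-\frac1n\Big)x+\frac1n\,s_\alpha x
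  \end{equation*}
  is a nonzero element of $Q$ lying strictly between $x$ and $s_\alpha x$. Since
  $F(s_\alpha x)=F(x)$, strict convexity gives $F(x-\alpha)<F(x)$, a contradiction.
  Thus $g_0=F(x)\ge h|x|^2\ge hm$ by \eqref{short}.
\end{proof}

\subsection*{Values of the constant}

Lemma~\ref{t:min} proves \eqref{ratio}. In particular $g_0=1$ when all the roots
have the same length, that is, in types $A$, $D$, $E$. In the other types there
are $N_s$ short roots and $N_l$ roots of squared length $pm$, see
\cite[\S12.1]{Hum}, and \eqref{ratio} becomes $g_0=(N_s+N_l)/(N_s+pN_l)$:
\begin{equation*}
  \renewcommand{\arraystretch}{1.4}
  \begin{array}{c|cccc}
    \mf g & \mf{so}_{2r+1} & \mf{sp}_{2r} & F_4 & G_2\\ \hline
    (N_s,N_l,p) & (2r,\,2r^2-2r,\,2) & (2r^2-2r,\,2r,\,2) & (24,24,2) & (6,6,3)\\
    g_0 & \frac r{2r-1} & \frac r{r+1} & \frac23 & \frac12
  \end{array}
\end{equation*}
The proof of Theorem~\ref{t:main} is now complete.

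\subsection*{A module with the least gap}

As a complement to their theorem, the authors of \cite{BDP} check that $g_0$ is
attained by decomposing a suitable tensor product in each of the types $B$, $C$,
$F$, $G$. One choice of module serves for all types.

\begin{proposition}
  \label{t:sharp}
  If $\mf g$ is simple and $V=V_\delta$, then $\gap(-L)=g_0$.
\end{proposition}

\begin{proof}
  Let $\beta$ be a dominant short root. By Lemma~\ref{t:min} it suffices to find a
  nonzero morphism $V_\beta\to\End(V_\delta)$, or equivalently to show that
  $V_\delta$ occurs in $V_\beta\otimes V_\delta$. We do this by Brauer's classical
  argument.

  Let $M(\nu)$ be the multiplicity of the weight $\nu$ in $V_\beta$. The weights of
  $V_\beta$ lie in the convex hull of $W\beta$ and form unbroken root strings, see
  \cite[\S21.3]{Hum}. Hence $M(\nu)=0$ for $|\nu|>|\beta|$, while the string from
  $\beta$ to $-\beta$ gives $M(0)\ge1$. Put $J_x:=\sum_{w\in W}\det(w)\,e^{wx}$, so
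  that Weyl's character formula reads $\ch V_\lambda=J_{\lambda+\delta}/J_\delta$.
  If $N_\lambda$ denotes the multiplicity of $V_\lambda$ in
  $V_\beta\otimes V_\delta$, then
  \begin{equation*}
    \sum_{\lambda\in\Lambda^+}N_\lambda\,J_{\lambda+\delta}
    =J_{2\delta}\sum_\nu M(\nu)\,e^\nu.
  \end{equation*}
  The weights $\lambda+\delta$ are strictly dominant, so comparing the coefficients
  of $e^{2\delta}$ yields
  \begin{equation*}
    N_\delta=\sum_{w\in W}\det(w)\,M\big(2(\delta-w\delta)\big).
  \end{equation*}
  For $w\neq1$ we have $\delta-w\delta\in Q\setminus\{0\}$, whence
  $|2(\delta-w\delta)|\ge2|\beta|$ by \eqref{short}. Only the term $w=1$ survives,
  and $N_\delta=M(0)\ge1$.
\end{proof}

\end{document}
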